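\documentclass[12pt]{article}

\usepackage{amsmath,enumerate}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\medskip}

\newcommand{\ex}{\textup{ex}}

\begin{document}

\title{An inverse theorem for $C_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.5cm}

\begin{abstract}
A $C_4$-free graph on $n$ vertices has at most $\frac12 n^{3/2}+\frac14 n$ edges, and orthogonal polarity graphs of projective planes come within $O(\sqrt n)$ of this bound. We describe the graphs that come within $K\sqrt n$ of it, for every large $n$ and every $1\le K\le n^{1/24}$. After the removal of $O(K)$ vertices, such a graph is a subgraph of the polarity graph of a symmetric configuration of deficiency $O(K)$. For a prime power $q$ and $|r|\le q^{1/13}$, this expresses $\ex(q^2+q+1+r,C_4)$ in terms of configurations, with an error of $O(|r|^3+1)$.
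\end{abstract}

\section{Introduction}

Write $\ex(n,C_4)$ for the largest number of edges in a graph with $n$ vertices and no cycle of length four. By counting paths of length two, as in K\H{o}v\'{a}ri, S\'{o}s, and Tur\'{a}n \cite{kst} and Reiman \cite{reiman}, one obtains
\begin{equation}\label{eq:kst}
\ex(n,C_4)\le \frac12 n^{3/2}+\frac14 n .
\end{equation}
For a prime power $q$, the graph $ER_q$ of Brown \cite{b} and Erd\H{o}s, R\'{e}nyi, and S\'{o}s \cite{ers} joins two points of $PG(2,q)$ when they are orthogonal. It has $q^2+q+1$ vertices and $\frac12q(q+1)^2$ edges, so it attains (\ref{eq:kst}) up to $O(\sqrt n)$. Erd\H{o}s conjectured that (\ref{eq:kst}) is sharp up to $o(n)$ for all $n$, and suggested that the error might even be $O(\sqrt n)$. Ma and Yang \cite{my} disproved the conjecture, and further upper bounds appear in \cite{improved}. This leaves the question of which graphs do come close to (\ref{eq:kst}).

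The expected answer is that they come from finite geometry. F\"{u}redi \cite{fu1983,fu1996} showed that $ER_q$ is extremal for $q>13$, and Firke, Kosek, Nash, and Williford \cite{fknw} determined $\ex(q^2+q,C_4)$ when $q$ is a power of $2$. McCuaig conjectured that all extremal graphs are contained in polarity graphs of projective planes (see \cite{fs}). Tait and Timmons \cite{tt} showed that the sum graph of a Bose-Chowla Sidon set can be completed to $ER_q$ by adding vertices and edges. The result closest to ours is the stability theorem of He, Ma, and Yang \cite{hmy}. It states that if $c<\frac12$ is fixed and $q$ is large and even, then a $C_4$-free graph with $q^2+q+1$ vertices and at least $\frac12q(q+1)^2-cq$ edges lies in a polarity graph of order $q$. This covers one value of $n$ for each even $q$, and only graphs within $2\sqrt n$ edges of (\ref{eq:kst}).

Our aim is a structure theorem that assumes nothing about $n$ and allows a loss which is polynomially larger than $\sqrt n$. The structures that arise are the following. When a graph has loops, a vertex with a loop is counted once as its own neighbor, and $e(H)$ denotes the number of edges of $H$ that are not loops.

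\begin{definition}\label{def:config}
A \emph{configuration graph of order $q$ and deficiency $s$} is a graph, possibly with loops, on $q^2+q+1+s$ vertices, in which every vertex has exactly $q+1$ neighbors and any two distinct vertices have at most one common neighbor.
\end{definition}

The neighborhoods in such a graph are the lines of a symmetric configuration with a polarity, and the loops mark the absolute points. Every vertex fails to have a common neighbor with exactly $s$ others. Thus $s\ge0$, and the case $s=0$ consists of the polarity graphs of projective planes. Our main result is the following.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that the following holds for all sufficiently large $n$ and all $1\le K\le n^{1/24}$. Let $G$ be an $n$-vertex $C_4$-free graph with
\[
e(G)\ge \frac12n^{3/2}+\frac14n-K\sqrt n .
\]
Then there is an integer $q\ge1$ with $|n-(q^2+q+1)|\le CK$, and a set $X$ of at most $CK$ vertices, such that $G-X$ is a subgraph of a configuration graph $H$ of order $q$ and deficiency at most $CK$. At most $CKq$ edges and loops of $H$ are missing from $G-X$.
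\end{theorem}

The conclusion is exact: although a constant proportion of the vertices of $G$ may have a neighbor of the wrong degree, $H$ has no irregular vertex at all. The bound on $|X|$ has the right order, as one sees by attaching pendant edges to $\lfloor K\rfloor$ vertices of degree $q+1$ in $ER_q$. The theorem also has a converse, and for bounded $K$ it characterizes the integers for which Erd\H{o}s's suggestion is correct.

\begin{corollary}\label{cor:erdos}
Let $\mathcal N$ be an infinite set of positive integers. Then
\[
\ex(n,C_4)=\frac12n^{3/2}+\frac14n+O(\sqrt n)\qquad (n\in\mathcal N)
\]
if and only if there is a constant $c$ such that every large $n\in\mathcal N$ differs by at most $c$ from the number of vertices of a configuration graph with deficiency at most $c$ and at most $c\sqrt n$ loops.
\end{corollary}

When $q$ is a prime power, Theorem \ref{th:main} applies to all extremal graphs in a window of polynomial width on both sides of $q^2+q+1$. For $1\le r\le 0.3q$ and $q$ large, the graph $ER_q$ and the upper bound of \cite{my} give
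\[
0\le \ex(q^2+q+1+r,C_4)-\frac12q(q+1)^2\le \frac12(r+1)(q+1).
\]
The next theorem shows that, for small $r$, this gap is accounted for by configurations.

\begin{theorem}\label{th:formula}
Let $q$ be a sufficiently large prime power and let $r$ be an integer with $|r|\le q^{1/13}$. Then
\[
\ex(q^2+q+1+r,C_4)=\max_H\Big(e(H)-q\max\{s(H)-r,0\}\Big)+O(|r|^3+1),
\]
where $H$ ranges over the configuration graphs of order $q$, $s(H)$ is the deficiency of $H$, and the implied constant is absolute. In particular, if $r\ge1$ and no configuration graph of order $q$ has deficiency in $\{1,\dots,2r\}$, then
\[
\ex(q^2+q+1+r,C_4)=\frac12q(q+1)^2+O(r^3).
\]
\end{theorem}

We do not know whether configuration graphs of fixed positive deficiency exist for arbitrarily large $q$. Our results therefore do not determine $\ex(q^2+q+1+r,C_4)$ unconditionally for $r>0$, and they do not settle McCuaig's conjecture. The most natural source of examples is Sidon sets, that is, sets in which $a+b=c+d$ implies $\{a,b\}=\{c,d\}$. If $\mathcal A$ is a Sidon set of size $q+1$ in an abelian group of order $q^2+q+1+s$, then joining $x$ and $y$ whenever $x+y\in\mathcal A$ gives a configuration graph of deficiency $s$. This source can be ruled out for many primes.

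\begin{proposition}\label{prop:sidon}
For every positive integer $S$, a positive proportion of the primes $q$ have the following property. No abelian group of order $q^2+q+1+s$ with $1\le s\le S$ contains a Sidon set of size $q+1$.
\end{proposition}

The argument in \cite{hmy} relies on theorems of Dow \cite{dow} and Metsch \cite{metsch} about embedding partial planes in projective planes. These cannot produce a configuration of positive deficiency, so we construct the completion directly. The main idea is to allow 4-cycles during the construction, provided that they stay inside a set of unfinished vertices, and then to show that this set can always be made smaller.

Section 2 contains two counting lemmas and the statement of our completion result, which is proved in Section 3. Theorem \ref{th:main} and Corollary \ref{cor:erdos} are deduced in Section 4. We prove Theorem \ref{th:formula} in Section 5 and Proposition \ref{prop:sidon} in Section 6.


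\section{Preliminary results}

In this section $q$ is a positive integer and $H$ is a graph, possibly with loops, on a set $V$ of $n=q^2+q+1+r$ vertices. We write $N(v)$ for the neighborhood of $v$ and put $d(v)=|N(v)|$. Following \cite{my}, let
\[
f(v)=q+1-d(v),
\]
which may be negative. Let $f^+(v)=\max\{f(v),0\}$, and write $f(S)$ and $f^+(S)$ for the sums of these functions over a set $S$. Define
\[
M(v)=\{u\in V\setminus\{v\}: N(u)\cap N(v)=\emptyset\}.
\]
Note that $u\in M(v)$ if and only if $v\in M(u)$.

A \emph{rectangle} consists of two 2-element sets $\{x,x'\}$ and $\{y,y'\}$, not necessarily disjoint, such that each of $x,x'$ is adjacent to each of $y,y'$. In a graph without loops this is a 4-cycle. Two distinct vertices are \emph{partners} if they have at least two common neighbors. A vertex lies in a rectangle exactly when it has a partner.

Let $A$ be the adjacency matrix of $H$, let $J$ be the all-ones matrix, and put
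\[
B=J+qI-A^2 .
\]
Then $B(v,v)=f(v)$, and $B(u,v)=1-|N(u)\cap N(v)|$ for $u\ne v$. Finally, let
\[
\nu(v)=\sum_{u\ne v}\max\{-B(u,v),0\},
\]
so that $\nu(v)=0$ exactly when $v$ has no partner.

\begin{lemma}\label{le:identities}
For all vertices $v$ and $w$, the following hold.

\noindent
(i) $|M(v)|=r+qf(v)+f(N(v))+\nu(v)$.

\noindent
(ii) $\sum_{u\in N(w)}B(u,v)-f(v)=\sum_{u\in N(v)}B(u,w)-f(w)$.
\end{lemma}
\begin{proof}
The sum of the entries in column $v$ of $B$ is $f(v)+|M(v)|-\nu(v)$. It also equals
\[
n+q-\sum_{y\in N(v)}d(y)=(q+1)^2+r-(q+1)d(v)+f(N(v)),
\]
which is $r+(q+1)f(v)+f(N(v))$. This proves (i). The left side of (ii) is
\[
(AB)(w,v)-f(v)=q+1-f(w)-f(v)+(qA-A^3)(w,v),
\]
and this expression is symmetric in $v$ and $w$.
\end{proof}

\begin{lemma}\label{le:sets}
If $S_1,\dots,S_k$ are subsets of $T$, any two of which share at most $c$ elements, then $\sum_i|S_i|\le |T|+ck^2/2$.
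\end{lemma}
\begin{proof}
We have $|T|\ge\sum_i|S_i|-\sum_{i<j}|S_i\cap S_j|$.
\end{proof}

The next definition describes the graphs that occur during the completion. Given a set $U\subseteq V$, whose members should be regarded as finished, we write
\[
T=V\setminus U\qquad\mbox{and}\qquad L(v)=N(v)\cap U .
\]

\begin{definition}\label{def:admissible}
Let $K$ be a positive integer. The pair $(H,U)$ is \emph{$K$-admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] Every vertex of $U$ has degree $q+1$ and has no partner.
\item[(A2)] $r\ge -K$, and both $|T|$ and $f^+(V)$ are at most $(K-r)q/2$.
\item[(A3)] $|L(v)|\ge 0.9q$ for every $v\in V$.
\item[(A4)] $|M(z)|\le 0.1q+r$ for every $z\in U$.
\end{enumerate}
\end{definition}

Property (A2) implies that $|r|\le K$, $|T|\le Kq$, and $f^+(V)\le Kq$.

\begin{proposition}\label{prop:completion}
Let $q$ be sufficiently large and let $K\le q^{1/11}$ be a positive integer. If $(G_0,U_0)$ is $K$-admissible and $G_0$ has no rectangle, then $G_0$ is a subgraph of a configuration graph of order $q$ and deficiency at most $K$.
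\end{proposition}


\section{Proof of Proposition \ref{prop:completion}}

In this section $q$, $K$, $G_0$, and $U_0$ are as in Proposition \ref{prop:completion}. Here and in the next two sections, all implied constants are absolute.

Among the $K$-admissible pairs $(H,U)$ such that $G_0$ is a subgraph of $H$ and $U_0\subseteq U$, choose one with $|T|$ as small as possible. Subject to this, let $H$ have as many edges and loops as possible. Such a choice exists because (A2) bounds the number of vertices. The notation of Section 2 will refer to this pair. If $T=\emptyset$, then $H$ is the required configuration graph by (A1) and (A2). We assume that $T\ne\emptyset$ and derive a contradiction.

Two consequences of (A1) will be used repeatedly. First, for any vertex $w$,
\begin{equation}\label{eq:disjoint}
\mbox{the sets $N(z)\setminus\{w\}$ with $z\in L(w)$ are pairwise disjoint.}
\end{equation}
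Second, if $z\in U$, then column $z$ of $B$ is the indicator vector of $M(z)$. Hence Lemma \ref{le:identities}(ii) gives
\begin{equation}\label{eq:sym}
|N(z)\cap M(y)|=|N(y)\cap M(z)|\qquad\mbox{for all $y,z\in U$.}
\end{equation}

\noindent
\textit{Step 1:} Adding an edge.

\begin{lemma}\label{le:average}
For every vertex $w$,
\[
\sum_{z\in L(w)}|M(z)|\le |L(w)|\,(f(w)+3K),
\]
and at least $0.4q$ vertices $z\in L(w)$ satisfy $|M(z)|\le f(w)+3K$. In particular, $f(w)\ge-3K$.
\end{lemma}
\begin{proof}
For $z\in L(w)$, put $g(z)=f^+(N(z)\setminus\{w\})$. By Lemma \ref{le:identities}(i),
\[
|M(z)|=r+f(N(z))\le K+f(w)+g(z).
\]
By (\ref{eq:disjoint}), $\sum_{z\in L(w)}g(z)\le Kq\le 2K|L(w)|$, which gives the first assertion. The same bound shows that $g(z)>2K$ for fewer than $q/2$ vertices $z$, so the second assertion follows from (A3).
\end{proof}

For vertices $v$ and $w$, not necessarily distinct, define
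\[
\kappa(v,w)=|L(v)\cap M(w)| .
\]
If an edge $vw$ is deleted from a configuration graph, then $w$ loses its common neighbor with almost every neighbor of $v$. The next lemma shows that, conversely, a missing edge is the only way for $\kappa(v,w)$ to be large.

\begin{lemma}\label{le:kappa}
For all vertices $v$ and $w$, we have $\kappa(v,w)\le f(w)+3K$.
\end{lemma}
\begin{proof}
We first show that, for all $v$ and $w$,
\begin{equation}\label{eq:test}
\kappa(v,w)\le |M(z)|\qquad\mbox{whenever $z\in L(w)\setminus M(v)$.}
\end{equation}
Let $y\in L(v)\cap M(w)$. Then $w\in N(z)\cap M(y)$, so by (\ref{eq:sym}) the set $N(y)$ contains a vertex of $M(z)$. This vertex is not $v$, because $z\notin M(v)$. By (\ref{eq:disjoint}), different choices of $y$ give different vertices of $M(z)$. This proves (\ref{eq:test}).

Suppose that $\kappa(v,w)>f(w)+3K$. By Lemma \ref{le:average} and (\ref{eq:test}), at least $0.4q$ vertices of $L(w)$ belong to $M(v)$, that is, $\kappa(w,v)\ge0.4q$. By (A4), this exceeds $|M(y)|$ for every $y\in U$. Applying (\ref{eq:test}) with $v$ and $w$ interchanged, we get $L(v)\subseteq M(w)$. Now $\kappa(v,w)\ge0.9q$, and the same argument gives $L(w)\subseteq M(v)$.

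It follows from (A3) and (A4) that $v,w\in T$. These vertices are not adjacent, for otherwise $w$ would be a common neighbor of $v$ and each vertex of $L(w)$. Add the edge $vw$, which is a loop if $v=w$. Every new rectangle has the form $\{v,z\},\{w,y\}$. If $z\in U$, then $zw$, $zy$, and $vy$ were already edges of $H$. Thus $z\in L(w)$ and $y$ is a common neighbor of $v$ and $z$ in $H$, contrary to $L(w)\subseteq M(v)$. In the same way $y\notin U$. So (A1) still holds. Properties (A2)--(A4) are also preserved, since neither $f$ nor the sets $M(z)$ can increase. This contradicts the choice of $(H,U)$.
\end{proof}

\begin{lemma}\label{le:bounded}
For every vertex $v$,
\[
-3K\le f(v)\le 7K,\qquad |M(v)\cap U|\le 100K^2,\qquad |M(v)|\le 2Kq .
\]
\end{lemma}
\begin{proof}
Let $z\in M(v)\cap U$ and $y\in L(v)$. Since $v\in N(y)\cap M(z)$, equation (\ref{eq:sym}) provides a vertex $w\in N(z)\cap M(y)$. For this vertex, $y\in L(v)\cap M(w)$ and $z\in L(w)\cap M(v)$. Counting the pairs $(y,z)$ and applying Lemmas \ref{le:kappa} and \ref{le:average}, we obtain
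\begin{eqnarray*}
|L(v)|\,|M(v)\cap U| &\le& \sum_{w\in V}\kappa(v,w)\kappa(w,v)\ \le\ (f(v)+3K)\sum_{w\in V}\kappa(v,w)\\
&=& (f(v)+3K)\sum_{y\in L(v)}|M(y)|\ \le\ |L(v)|\,(f(v)+3K)^2 .
\end{eqnarray*}
Thus $|M(v)\cap U|\le(f(v)+3K)^2$. Since $|T|\le Kq$, it only remains to prove that $f(v)\le7K$. We may assume that $f(v)>0$, so that $d(v)\le q$. By Lemma \ref{le:identities}(i) and the bound $f\ge-3K$,
\[
qf(v)\le |M(v)|+K+3Kq\le (f(v)+3K)^2+5Kq .
\]
By (A3), $f(v)+3K\le q/5$. Hence $f(v)\le (f(v)+3K)/5+5K$, which gives $f(v)\le 7K$.
\end{proof}

\noindent
\textit{Step 2:} Locating the rectangles.

\begin{lemma}\label{le:pencil}
For distinct vertices $x$ and $v$,
\begin{equation}\label{eq:pencil}
|M(x)\setminus M(v)|\ge \big(f(x)-B(v,x)\big)|L(v)|-7K .
\end{equation}
Moreover, $x$ and $v$ have at most $7K$ common neighbors.
\end{lemma}
\begin{proof}
For $w\in L(v)$, Lemma \ref{le:identities}(ii) gives
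\[
\sum_{u\in N(w)}B(u,x)=f(x)+|N(x)\cap M(w)|\ge f(x).
\]
Sum this inequality over $w\in L(v)$. On the left, the term $B(v,x)$ occurs $|L(v)|$ times. By (\ref{eq:disjoint}), every other vertex $u$ occurs at most once, and no vertex of $M(v)$ occurs. The vertex $u=x$ contributes at most $7K$. Any other $u$ contributes $1$ if it lies in $M(x)$, and at most $0$ if it does not. This proves (\ref{eq:pencil}). By Lemma \ref{le:bounded} it follows that
\[
-B(v,x)\le 3K+\frac{2Kq+7K}{0.9q}\le 6K,
\]
which gives the second assertion.
\end{proof}

Put $\theta=q^{3/5}$. Let $Z$ be the set of vertices of $T$ that have more than $\theta$ neighbors in $T$, and let $R=T\setminus Z$. If $Z$ contained $k=\lceil 2Kq^{2/5}\rceil$ vertices, then Lemmas \ref{le:sets} and \ref{le:pencil} would give
\[
2Kq\le k\theta\le Kq+O(K^3q^{4/5}),
\]
which is false because $K^2=o(q^{1/5})$. Therefore
\begin{equation}\label{eq:Z}
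|Z|=O(Kq^{2/5})=o(\theta).
\end{equation}
In particular $R\ne\emptyset$, since either $Z$ is empty or $|T|>\theta$.

For $v\in R$ we have $|L(v)|=q+O(\theta)$ and $f(N(v))=O(K\theta)$. Hence Lemma \ref{le:identities}(i) and (\ref{eq:pencil}) give
\begin{equation}\label{eq:size}
|M(x)|=qf(x)+\nu(x)+O(K\theta)\qquad\mbox{for $x\in R$,}
\end{equation}
and
\begin{equation}\label{eq:difference}
|M(x)\setminus M(v)|\ge q\big(f(x)-B(v,x)\big)-O(K\theta)\qquad\mbox{for distinct $x,v\in R$.}
\end{equation}
We will use the fact that $K^4\theta=o(q)$.

\begin{lemma}\label{le:partners}
No two vertices of $R$ are partners.
\end{lemma}
\begin{proof}
Call $x\in R$ \emph{bad} if it has a partner $v\in R$. In that case $B(v,x)\le-1$, so (\ref{eq:size}) and (\ref{eq:difference}) give $\nu(x)\ge q/2$. By Lemma \ref{le:pencil}, $x$ has at least $q/(14K)$ partners. By (\ref{eq:Z}), at least $q/(20K)$ of them are outside $Z$. These lie in $R$ by (A1), and so they are bad as well. Thus, if there is a bad vertex, then the number of pairs of partners is $\Omega(q^2/K^2)$.

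We now bound this number from above. Call an edge or loop of $H$ \emph{new} if it is not in $G_0$. There is no new edge at a vertex of $U_0$. Applying (A2) to $(G_0,U_0)$ and using $f\ge-3K$ in $H$, we see that there are at most $Kq+3K^2q$ new edges at the other vertices of $G_0$. At most $2K$ vertices of $H$ are not in $G_0$, and each has degree $O(q)$. So there are $O(K^2q)$ new edges in all.

Let $x$ and $x'$ be partners. They belong to a rectangle $\{x,x'\},\{y,y'\}$, whose vertices all lie in $T$. As $G_0$ has no rectangle, we may assume that $xy$ is new. If $y\in R$, then there are $O(K^2q)$ choices for $(x,y)$ and at most $\theta$ choices for $x'$. If $y\in Z$, then there are at most $|Z||T|$ choices for $(y,y')$ and at most $(7K)^2$ choices for $(x,x')$. The number of pairs of partners is therefore
\[
O(K^2q^{8/5}+K^4q^{7/5}).
\]
This is $o(q^2/K^2)$ because $K\le q^{1/11}$. Hence there is no bad vertex.
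\end{proof}

\begin{lemma}\label{le:R}
Every $x\in R$ satisfies $f(x)\ge1$ and $|M(x)|=qf(x)+O(K\theta)$. If $f(x)=1$, then $x$ has no partner.
\end{lemma}
\begin{proof}
All partners of $x$ lie in $Z$, so $\nu(x)\le7K|Z|=O(K\theta)$. The formula for $|M(x)|$ follows from (\ref{eq:size}), and it shows that $f(x)\ge0$. If $f(x)\in\{0,1\}$ and $x$ has a partner $v$, then (\ref{eq:pencil}) and (A3) give
\[
|M(x)|\ge 0.9q(f(x)+1)-7K\ge qf(x)+0.8q-7K,
\]
which contradicts that formula. Finally, suppose that $f(x)=0$. Then $x$ has no partner and $|M(x)|=O(K\theta)\le0.1q+r$. So $(H,U\cup\{x\})$ is $K$-admissible, contrary to the minimality of $|T|$.
\end{proof}

\noindent
\textit{Step 3:} Adding a vertex.

\medskip

We now find the neighborhood of a missing vertex. The argument is a form of the clique-finding method used by Bruck \cite{bruck} for nets.

\begin{lemma}\label{le:clique}
There is a set $Q\subseteq R$ with $|Q|\ge0.95q$ such that $f(x)=1$ for all $x\in Q$, and no two vertices of $Q$ have a common neighbor.
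\end{lemma}
\begin{proof}
By Lemmas \ref{le:bounded} and \ref{le:R} and by (\ref{eq:Z}),
\begin{equation}\label{eq:inR}
|M(x)\cap R|\ge qf(x)-O(K\theta)\qquad\mbox{for $x\in R$.}
\end{equation}
If distinct vertices $x,v\in R$ have a common neighbor, then $B(v,x)\le0$, and so (\ref{eq:difference}) and Lemma \ref{le:R} give
\begin{equation}\label{eq:overlap}
|M(x)\cap M(v)|=O(K\theta).
\end{equation}
Let $\{x_1,\dots,x_t\}$ be a largest subset of $R$ in which every two vertices have a common neighbor. Then $t\le K$. Indeed, if $t>K$, then Lemma \ref{le:sets}, applied to $K+1$ of the sets $M(x_i)\cap R$, would give $(K+1)q\le Kq+O(K^3\theta)$.

Let $Q$ be the set of vertices of $R\setminus\{x_2,\dots,x_t\}$ that have a common neighbor with each of $x_2,\dots,x_t$. It contains $x_1$. By the maximality of $t$, no two vertices of $Q$ have a common neighbor. Their neighborhoods are thus disjoint, and (A3) gives $|Q|\le1.2q$. On the other hand, for any $x\in Q$ the set $Q$ contains
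\[
(M(x)\cap R)\setminus\big(M(x_2)\cup\dots\cup M(x_t)\big).
\]
By (\ref{eq:inR}) and (\ref{eq:overlap}), $|Q|\ge qf(x)-O(K^2\theta)$. It follows that $f(x)=1$ and $|Q|\ge0.95q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:completion}]
Choose $Q'\subseteq Q$ with $|Q'|=\lceil0.95q\rceil$. Form $H'$ from $H$ by adding a vertex $y$ with neighborhood $Q'$, and let $U'=U\cup Q'$. We check that $(H',U')$ is $K$-admissible.

No rectangle is created, since no two vertices of $Q'$ have a common neighbor in $H$. The vertices of $Q'$ now have degree $q+1$, and they have no partners by Lemma \ref{le:R}. So (A1) holds. The parameter $r$ increases by one, while $|T|$ decreases by $|Q'|-1$ and $f^+(V)$ decreases by $2|Q'|-q-1$. Both decreases are at least $q/2$, so (A2) holds. Property (A3) holds because $y$ has $|Q'|$ neighbors in $U'$. For $z\in U$, the only vertex that can be added to $M(z)$ is $y$. For $z\in Q'$, Lemma \ref{le:identities}(i) in $H'$ gives
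\[
|M(z)|=r+1+(q+1-|Q'|)+O(K\theta)\le 0.1q+r+1 .
\]
So (A4) holds as well.

The pair $(H',U')$ contradicts the minimality of $|T|$. We conclude that $T=\emptyset$, as required.
\end{proof}


\section{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:erdos}}

In this section $G$, $n$, and $K$ are as in Theorem \ref{th:main}. Let $D$ be the average degree of $G$, let $q+1$ be an integer nearest to $D$, and write $n=q^2+q+1+r$. We use the notation of Section 2 for $G$, and $\|\cdot\|$ denotes the $\ell_1$-norm.

\begin{lemma}\label{le:l1}
The maximum degree of $G$ is less than $3q$. Moreover, $\|f\|=O(Kq)$ and $r=O(K)$.
\end{lemma}
\begin{proof}
By hypothesis $D\ge\sqrt n+\frac12-2K/\sqrt n$, so $D(D-1)\ge n-4K-\frac14$. Put $m(v)=|M(v)|$. Since $G$ is $C_4$-free, $\|m\|=n(n-1)-\sum_v d(v)(d(v)-1)$, and therefore
\begin{equation}\label{eq:variance}
\|m\|+\sum_v(d(v)-D)^2=n\big(n-1-D(D-1)\big)\le 4Kn .
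\end{equation}
The left side is nonnegative, so $q=\sqrt n+O(1)$ and $r=O(q)$.

Suppose that $d(v)\ge3q$. Since $\sum_{u\in N(v)}(d(u)-1)\le n$, the neighbors of $v$ have average degree at most $q/2$. By convexity they contribute at least $3q(q/2)^2$ to the sum in (\ref{eq:variance}), which is impossible. So all degrees are less than $3q$, and $|f(v)|\le2q$ for all $v$.

Let $\mathbf 1$ be the all-ones vector. Lemma \ref{le:identities}(i) says that
\begin{equation}\label{eq:vector}
m=r\mathbf 1+qf+Af .
\end{equation}
We have $A\mathbf 1=(q+1)\mathbf 1-f$ and $A^2f=f(V)\mathbf 1+qf-Bf$. Multiplying (\ref{eq:vector}) by $qI-A$ gives
\[
(q^2-q+r)f-(f(V)+r)\mathbf 1=(qI-A)m-Bf .
\]
By (\ref{eq:variance}), $\|(qI-A)m\|\le4q\|m\|=O(Kq^3)$ and $\sum_vf(v)^2\le5Kn$. Also
\[
\|Bf\|\le\sum_v|f(v)|\big(m(v)+|f(v)|\big)=O(Kq^3).
\]
Thus $\|f-\alpha\mathbf 1\|=O(Kq)$, where $\alpha=(f(V)+r)/(q^2-q+r)$. The choice of $q$ gives $|f(V)|\le n/2$, and so $|\alpha|\le2/3$. Since $f(v)$ is an integer, $|f(v)|\le3|f(v)-\alpha|$. Hence $\|f\|=O(Kq)$. Finally, (\ref{eq:vector}) gives $|r|n\le\|m\|+4q\|f\|=O(Kq^2)$.
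\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $F=\{v: f(v)\ne0\}$, so that $|F|=O(Kq)$, and let
\[
X=\{v: |f(v)|>q/50\}\cup\{v:|N(v)\cap F|>q/50\}.
\]
The first of these two sets has $O(K)$ elements by Lemma \ref{le:l1}. If the second contains $k$ elements, then Lemma \ref{le:sets} gives $kq/50\le|F|+k^2/2$. This fails for $k=\lceil100|F|/q\rceil+1$. Hence $|X|=O(K)$.

Let $G_0=G-X$. Write $f_0$ and $N_0$ for $f$ and $N$ computed in $G_0$, and put $r_0=r-|X|$. Then
\[
r_0=O(K),\qquad \|f_0\|\le\|f\|+3q|X|=O(Kq),\qquad \max_v|f_0(v)|\le q/40 .
\]
Let $W$ be the set of vertices $v$ of $G_0$ with $f_0^+(N_0(v))>q/20$. For $v\in W$, the sum of $f_0^+(u)f_0^+(u')$ over ordered pairs of distinct vertices $u,u'\in N_0(v)$ is at least $(q/20)(q/40)$. No pair occurs for two different vertices $v$, so $|W|\le800\|f_0\|^2/q^2=O(K^2)$.

Let $U_0$ be the set of vertices $v$ of $G_0$ with $f_0(v)=0$ and $v\notin W$. Property (A1) holds for $(G_0,U_0)$, and (A4) follows from Lemma \ref{le:identities}(i). A vertex of $G_0$ outside $U_0$ lies in $F\cup W$ or has a neighbor in $X$, so there are $O(Kq)$ such vertices. A vertex $v\notin X$ has at most one common neighbor with each vertex of $X$. Therefore
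\[
|N_0(v)\cap U_0|\ge d(v)-|N(v)\cap F|-|W|-2|X|\ge q-\frac{q}{25}-O(K^2)\ge0.9q,
\]
which is (A3). Property (A2) holds with an integer $K'=O(K)$ in place of $K$. Since $K=O(q^{1/12})$, we have $K'\le q^{1/11}$.

By Proposition \ref{prop:completion}, $G_0$ is a subgraph of a configuration graph $H$ of order $q$ and deficiency $s\le K'$. The number of edges and loops of $H$ that are missing from $G_0$ is at most $\|f_0\|+(s-r_0)(q+1)=O(Kq)$.
\end{proof}

A direct calculation shows that if $n=q^2+q+1+r$ with $|r|\le q$, then
\begin{equation}\label{eq:expand}
\frac12n^{3/2}+\frac14n=\frac12q(q+1)^2+O\big((|r|+1)q\big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:erdos}]
Necessity follows from Theorem \ref{th:main} with $K$ constant, since $G-X$ has no loops. Conversely, a configuration graph of order $q$ with bounded deficiency and $O(q)$ loops has $\frac12q(q+1)^2-O(q)$ other edges. Remove its loops, and then delete $O(1)$ vertices or add $O(1)$ isolated vertices to obtain a $C_4$-free graph on $n$ vertices. The result follows from (\ref{eq:kst}) and (\ref{eq:expand}).
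\end{proof}


\section{Proof of Theorem \ref{th:formula}}

In this section $q$ is a large prime power, $|r|\le q^{1/13}$, $K=|r|+1$, and $G$ is a $C_4$-free graph with $n=q^2+q+1+r$ vertices and $\ex(n,C_4)$ edges.

By deleting vertices from $ER_q$ or adding isolated vertices to it, we see that $e(G)\ge\frac12q(q+1)^2-|r|(q+1)$. By (\ref{eq:expand}), Theorem \ref{th:main} applies with a parameter that is $O(K)$. The order that it produces must be $q$, because $K=o(q)$. So there is a set $X$ of $O(K)$ vertices such that $G-X$ is a subgraph of a configuration graph $H$ of order $q$ and deficiency $s=O(K)$. We take $X$ to be disjoint from $V(H)$. It remains to account for the edges at $X$.

\begin{lemma}\label{le:local}
There is a set $Y\subseteq V(H)$ with $s-r\le|Y|=O(K)$ such that $e(G)\le e(H-Y)+O(K^3)$.
\end{lemma}
\begin{proof}
Define $\pi:V(G)\to V(H)$ as follows. On $V(G)\setminus X$ it is the identity. For $x\in X$, let $\pi(x)$ be a vertex $c$ that maximizes $|N_G(x)\cap N_H(c)|$. Put
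\[
Y=V(H)\setminus\pi(V(G)),\qquad P=Y\cup\pi(X),\qquad V^*=V(H)\setminus P .
\]
Then $|Y|\ge s-r$ and $|P|=O(K)$. Also $V^*\subseteq V(G)\setminus X$, and $\pi$ maps the $O(K)$ vertices of $V(G)\setminus V^*$ into $P\setminus Y$. Let $m=e(H[V^*])-e(G[V^*])$. For $x\in V(G)\setminus V^*$, put
\[
S_x=N_G(x)\cap V^*\qquad\mbox{and}\qquad a_x=|S_x\setminus N_H(\pi(x))| ,
\]
so that $a_x=0$ unless $x\in X$. For each $c\in P\setminus Y$, apply Lemma \ref{le:sets} to the sets $S_x\cap N_H(c)$ with $\pi(x)=c$. These are subsets of $N_H(c)\cap V^*$, and any two of them share at most one vertex. Summing over $c$, we obtain
\[
e(G)\le e(H-Y)-m+\sum_{x\in X}a_x+O(K^2).
\]
It is therefore enough to prove that
\begin{equation}\label{eq:ax}
a_x\le \frac{m}{2|X|}+O(K^2)\qquad\mbox{for every $x\in X$.}
\end{equation}

Fix $x\in X$. Write $S=S_x$, $c_0=\pi(x)$, $t=|N_G(x)\cap N_H(c_0)|$, and $k_c=|S\cap N_H(c)|$. Then $k_c\le t$ for every $c$, and $k_{c_0}\ge t-|P|$. For $c\in V^*$, at most one vertex of $S\cap N_H(c)$ is adjacent to $c$ in $G$, since $G$ is $C_4$-free. Each of the others is $c$ itself, or is joined to $c$ by one of the $m$ edges of $H[V^*]$ that are missing from $G$. Hence
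\begin{equation}\label{eq:missing}
\sum_{c\in V^*}\max\{k_c-1,0\}\le 2m+|S| .
\end{equation}

\noindent
\textit{Case 1:} $t\ge 4|P|+2s+8|X|+2$.

Let $a\in S\setminus N_H(c_0)$. All but at most $s$ vertices $b\in S\cap N_H(c_0)$ have a common neighbor $c$ with $a$ in $H$. Since $c\ne c_0$, different vertices $b$ give different vertices $c$. So at least $t-2|P|-s$ of these vertices $c$ lie in $V^*$. A given $c$ arises for at most $k_c-1$ choices of $a$, because $N_H(c)$ also contains $b$. By (\ref{eq:missing}),
\[
a_x(t-2|P|-s)\le 2m+|S|\le 2m+a_x+t .
\]
Thus $a_xt/2\le2m+t$, and (\ref{eq:ax}) follows because $t\ge8|X|$.

\medskip

\noindent
\textit{Case 2:} $t<4|P|+2s+8|X|+2$.

Here $t=O(K)$. Counting the ordered pairs of vertices of $S$ that have a common neighbor in $H$, and using (\ref{eq:missing}), we get
\[
|S|(|S|-1-s)\le\sum_{c\in V(H)}k_c(k_c-1)\le t(2m+|S|)+|P|t^2 .
\]
Hence $a_x\le|S|=O(\sqrt{Km}+K^{3/2})$. Since $|X|=O(K)$, the inequality of arithmetic and geometric means gives (\ref{eq:ax}).
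\end{proof}

\begin{proof}[Proof of Theorem \ref{th:formula}]
For a configuration graph $H'$ of order $q$ and deficiency $s'$, put $w(H')=e(H')-q\max\{s'-r,0\}$. Every vertex of $H$ lies on at least $q$ edges that are not loops. So Lemma \ref{le:local} gives
\[
e(G)\le e(H)-q|Y|+O(K^3)\le w(H)+O(K^3),
\]
which is the upper bound.

For the lower bound, note that
\begin{equation}\label{eq:w}
w(H')\le\frac12q(q+1)^2+\frac12(s'+1)(q+1)-q(s'-r).
\end{equation}
The graph $ER_q$, with loops added at its absolute points, has deficiency $0$ and $w=\frac12q(q+1)^2+q\min\{r,0\}$. This exceeds the right side of (\ref{eq:w}) whenever $s'\ge2|r|+2$. So $w$ is maximized by a graph $H'$ with $s'\le2|r|+1$. Remove the loops of $H'$, and then delete $s'-r$ vertices or add $r-s'$ isolated vertices. The result is a $C_4$-free graph with $n$ vertices and at least $w(H')-O(K)$ edges.

Under the hypothesis of the last statement of the theorem, we have $s'=0$ or $s'=2r+1$. If $s'=2r+1$, then $w(H')\le\frac12q(q+1)^2+r+1$ by (\ref{eq:w}). If $s'=0$, then $w(H')=e(H')\le\frac12q(q+1)^2$ by F\"{u}redi's theorem \cite{fu1996} that $\ex(q^2+q+1,C_4)\le\frac12q(q+1)^2$ for $q>13$.
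\end{proof}


\section{Proof of Proposition \ref{prop:sidon}}

In this section $S$ is fixed. We adapt the character method that is standard for difference sets (see Turyn \cite{turyn}). Related nonexistence results for cyclic groups were obtained by Buratti and Stinson \cite{bs}.

\medskip

\begin{proof}[Proof of Proposition \ref{prop:sidon}]
The values of a nonconstant integer polynomial have infinitely many prime divisors. So we can choose distinct primes $p_1,\dots,p_S$ larger than $S+2$, and integers $x_s$, such that $p_s$ divides $x_s^2+x_s+1+s$. Note that $p_s$ does not divide $x_s$. We require that
\begin{equation}\label{eq:cong1}
q\equiv x_s \pmod{p_s}\qquad(1\le s\le S).
\end{equation}

Let $E_s$ be the field generated by the $p_s$-th roots of unity, and let $F_s$ be its maximal real subfield. Consider the finitely many pairs $(s,\mu)$ in which $\mu$ is real and is a sum of $s$ roots of unity of order dividing $p_s$. We have $\mu\ne0$ because $s<p_s$. For each pair choose a prime $\ell\equiv-1\pmod{p_s}$ that does not divide the norm of $\mu$. By Dirichlet's theorem, these primes can be taken to be distinct from one another and from $p_1,\dots,p_S$. The Frobenius automorphism of $\ell$ in $E_s$ is complex conjugation. Hence $\ell$ splits completely in $F_s$, and a prime ideal $\mathfrak l$ of $F_s$ above $\ell$ remains prime in $E_s$. The ring of integers of $F_s$ modulo $\mathfrak l^2$ is $\mathbb Z/\ell^2\mathbb Z$, so the condition
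\begin{equation}\label{eq:cong2}
q\equiv\mu+\ell\pmod{\mathfrak l^2}
\end{equation}
specifies an invertible residue class modulo $\ell^2$. By the Chinese Remainder Theorem and the prime number theorem for arithmetic progressions, a positive proportion of the primes $q$ satisfy all of the conditions (\ref{eq:cong1}) and (\ref{eq:cong2}).

Let $q$ be such a prime. Suppose that $\mathcal A$ is a Sidon set of size $q+1$ in an abelian group of order $q^2+q+1+s$, where $1\le s\le S$. By (\ref{eq:cong1}), the group has a character $\chi$ of order $p_s$. The $q^2+q$ differences of distinct elements of $\mathcal A$ are all different, so they miss exactly $s$ nonzero elements. Let $\mu$ be the sum of $\chi$ over these elements. Since $\chi$ sums to zero over the group,
\[
\gamma\overline{\gamma}=q-\mu,\qquad\mbox{where }\gamma=\sum_{a\in\mathcal A}\chi(a).
\]
In particular $\mu$ is real. Let $\mathfrak l$ be the ideal chosen for $(s,\mu)$. It is prime in $E_s$ and is fixed by complex conjugation, so it divides $\gamma\overline\gamma$ to an even power. By (\ref{eq:cong2}), it divides $q-\mu$ exactly once. This is a contradiction.
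\end{proof}


\section{Concluding Remarks}

By Theorem \ref{th:formula}, the behavior of $\ex(n,C_4)$ just above $q^2+q+1$ depends on the following question.

\begin{problem}\label{prob:config}
Is it true that, for each $s\ge1$, there are only finitely many configuration graphs of deficiency $s$?
\end{problem}

A positive answer would give $\ex(q^2+q+1+r,C_4)=\frac12q(q+1)^2+O_r(1)$ for every fixed $r\ge1$ and all prime powers $q$. It would also allow $H$ in Theorem \ref{th:main} to be taken to be the polarity graph of a projective plane whenever $K$ is bounded. For $s=1$, the determinant condition of Bose and Connor \cite{bc} forces $q-1$ or $q+1$ to be a square, but we know of no obstruction that applies to all $s$.

The exponent $1/24$ in Theorem \ref{th:main} has not been optimized. Step 1 in Section 3 works for $K$ up to a small multiple of $\sqrt q$, and the main loss comes from Lemma \ref{le:partners}. It would be interesting to know whether the theorem holds for all $K=o(n^{1/4})$.

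Finally, it was recently shown that every finite partial plane embeds in a finite projective plane \cite{eew}. The corresponding statement with a polarity, that every finite $C_4$-free graph is a subgraph of the polarity graph of some finite plane, would imply McCuaig's conjecture. We have not been able to prove it.

\end{document}
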